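# On the capacity of wireless channels under arbitrary multipath scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity of a multiple-input multiple-output (MIMO) channel is usually studied for special correlation models or in a large-system limit. We consider every channel made of a deterministic component and any number of paths with independent Rayleigh gains. The array geometry is arbitrary, and the scatterers may be dense or individually resolved. We prove that the ergodic mutual information differs from an explicit deterministic formula by at most a universal constant per degree of freedom, at every signal-to-noise ratio (SNR). When the scattering is diffuse, the error per degree of freedom tends to zero, uniformly in the SNR and the dimensions. For general zero-mean Gaussian correlation the additive bound is false, and the formula is accurate within a factor of two, which cannot be improved.

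## I. Introduction

A basic question about MIMO systems is how the capacity grows when the arrays are enlarged in a given environment. The growth is linear for i.i.d. Rayleigh fading [2] and under Kronecker correlation [3]. Continuous arrays of length $L$ in white scattering of angular spread $|\Omega|$ have $|\Omega|L$ degrees of freedom [4]. Nam, Bai, Lee and Kang [1] observed that a very large array resolves individual scatterers, so that whiteness must eventually fail. For a product of sinc correlation functions of width $\Gamma$, they proved a capacity upper bound with pre-log $|\Omega|\min\{L,1/\Gamma\}$. This leaves open the capacity of an environment whose statistics are not of product form, or whose scatterers are partly resolved. Recent work on continuous apertures treats separable models [5], or gives bounds and approximations for non-separable ones [6].

Random matrix theory offers a candidate answer, the *deterministic equivalent* $\Psi$ of the ergodic mutual information $\mathcal I$. It is obtained from a fixed-point equation and has been justified in various large-system limits at fixed SNR [7]–[10]. The most general non-asymptotic comparison we know is that of Bandeira, Boedihardjo and van Handel [11]. It needs the covariance of the entries to be small in operator norm, and its error grows with the SNR. It therefore does not cover resolved scatterers or high SNR.

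In this paper we remove both restrictions. For every multipath channel with $D$ degrees of freedom we prove
$$-18D\le \mathcal I-\Psi\le D \tag{1}$$
in nats. The constants do not depend on the SNR, the arrays, the line-of-sight component or the number of paths. We also prove $\mathcal I-\Psi=o(D)$ whenever a single diffuseness parameter tends to zero. The lower bound in (1) is the main difficulty, since it must control arbitrarily small singular values of a matrix that has no independent rows, columns or entries.

The closest earlier results concern infinite SNR. For square zero-mean matrices with independent rows, a gap of order the dimension follows from Barvinok's determinant estimator [12] and Gurvits's bound for mixed discriminants [13]. For general paths, the inequality of Anari and Oveis Gharan [14] bounds the expected squared determinant from below, but not its expected logarithm. Mai and Speicher [15] computed the infinite-SNR limit of $\Psi$ by operator scaling. Han and Song [16] proved the circular law for independent, sufficiently regular entries with a doubly stochastic variance profile whose maximum tends to zero.

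Our proof uses interpolation between Gaussian and free models, as in [11], [17], and a balanced polar decomposition, as in [18]. Gaussian rotation and convexity have been applied to log-determinants in [19]. The new ingredient is a differential inequality (Lemma 3), which we prove by viewing the paths as an electrical network.

Section II describes the model, and Section III collects properties of $\Psi$. Section IV proves the capacity bounds. Section V gives examples and returns to colored scattering. Section VI discusses general Gaussian correlation.

We write $A^*$ for the adjoint, $\operatorname{Re}A=(A+A^*)/2$ and $|A|=(A^*A)^{1/2}$. The norm $\|\cdot\|$ is the Euclidean or Frobenius norm, and inner products are conjugate-linear on the left. We put $\varphi(x)=x/(1+x)$ and, for an $n\times m$ matrix $Z$,
$$\hat Z=\begin{pmatrix}0&Z\\-Z^*&0\end{pmatrix},\qquad \chi=\begin{pmatrix}I_n&0\\0&-I_m\end{pmatrix}.$$

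## II. Scattering channel and array models

The received signal is $y=Hx+z$, with white noise of unit variance. The receiver knows $H$, and the transmitter knows its distribution. We call $H$ a *multipath channel* if
$$H=M+W,\qquad W=\sum_{k=1}^N g_kA_k,\qquad A_k=u_kv_k^*. \tag{2}$$
Here $M\in\mathbb C^{n\times m}$ is arbitrary, $u_k$ and $v_k$ are arbitrary nonzero vectors, and the $g_k$ are i.i.d. $\mathcal{CN}(0,1)$. The vectors absorb path powers, near-field or far-field array responses, and mutual coupling. The ergodic mutual information and capacity are
$$\mathcal I(H)=E\ln\det(I+HH^*),\qquad C(\rho)=\sup_{Q\ge0,\ \operatorname{tr}Q\le\rho}\mathcal I(HQ^{1/2}).$$
The channel $HQ^{1/2}$ is again of the form (2), so we usually absorb the input covariance and the SNR into $H$.

**Remark 1.** For continuous arrays we take the supremum over finite-dimensional transmit and receive subspaces as well. An integral of rank-one kernels against white noise, restricted to such subspaces, has the law of a finite sum (2) by Carathéodory's theorem. Thus the model includes white and colored multi-bounce scattering [1], [4], single-bounce scattering with independent clusters, and stationary scattering with any non-separable spectrum.

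We define the *number of degrees of freedom* by a minimum over orthogonal projections:
$$D=\min_{\Pi_r,\Pi_t}\Big\{\operatorname{rank}(I-\Pi_r)+\operatorname{rank}(I-\Pi_t)+E\|\Pi_rH\Pi_t\|^2\Big\}\le\min\{n,m\}. \tag{3}$$
It counts the dimensions that must be removed at the two ends, plus the power that remains. Corollary 1 shows that $D$ is comparable to the slope of $\mathcal I$ against log-SNR.

Put $\eta(X)=\sum_kA_kXA_k^*$ and $\eta^*(Y)=\sum_kA_k^*YA_k$. For a block matrix $G$ with diagonal blocks $Y=G_{11}$ and $X=G_{22}$, let $\mathcal R(G)=\operatorname{diag}(\eta(X),\eta^*(Y))$. For $s\ge0$, solve
$$G^{-1}=I+\hat M+s\mathcal R(G),\qquad \operatorname{Re}G>0, \tag{4}$$
and define
$$r=s\operatorname{tr}(Y\eta(X)),\qquad \Psi(M,s)=\ln\det G^{-1}-r. \tag{5}$$
The deterministic equivalent of $\mathcal I(H)$ is $\Psi(H)=\Psi(M,1)$.

## III. Spectral representation of the deterministic equivalent

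Nothing in this section requires the $A_k$ to have rank one.

### A. Required notions and theorems

Let $c_1,\dots,c_N$ be free circular elements with trace $\tau$. Put $\operatorname{Tr}=\operatorname{tr}\otimes\tau$ and
$$\mathbf H=M\otimes1+\sqrt s\sum_kA_k\otimes c_k .$$

**Theorem 1** ([20, Theorem 2.1], [21, Chs. 9–10]). *Let $P>0$ be block diagonal. Equation (4), with $P$ in place of $I$, has exactly one solution, namely $G=(\mathrm{id}\otimes\tau)(P+\hat{\mathbf H})^{-1}$.*

The $c_k$ are limits in distribution of normalized Gaussian matrices [21]. The matrix trace inequalities used below therefore hold for $\operatorname{Tr}$, with $\operatorname{Tr}\ln|\cdot|$ in place of $\ln|\det\cdot|$.

Take $P=I$. By Theorem 1, $G$ is smooth in $(M,\sqrt s)$, with derivatives bounded for bounded $s$. Also $G^*=\chi G\chi$, so $\operatorname{Re}G=\operatorname{diag}(Y,X)$, and
$$d:=\operatorname{tr}(I-Y)=\operatorname{tr}(I-X)=\operatorname{Tr}\varphi(\mathbf H\mathbf H^*).$$
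The expression $\ln\det(I+\hat M+s\mathcal R(G))-s\operatorname{tr}(Y\eta(X))$ is stationary in $(X,Y)$ at the solution. Hence
$$s\partial_s\Psi=r,\qquad \partial_{\bar z}\Psi(M+zB,s)\big|_{z=0}=-\operatorname{tr}(G\mathcal B^*),\qquad \mathcal B=\begin{pmatrix}0&B\\0&0\end{pmatrix}. \tag{6}$$
The upper left block of $GG^{-1}=I$ gives $d=r-\operatorname{tr}(G_{12}M^*)$. So the derivative of $\Psi(\sqrt\rho M,\rho s)$ in $\ln\rho$ is the corresponding $d$. Integration from $\rho=0$ yields
$$\Psi(M,s)=\operatorname{Tr}\ln(1+\mathbf H\mathbf H^*)=\operatorname{Tr}\ln|I+\hat{\mathbf H}|. \tag{7}$$
By congruence, $\ln\det G^{-1}-r=\operatorname{Tr}\ln|P+\hat{\mathbf H}|$ for general $P$. Direct differentiation gives
$$\partial_z\partial_{\bar z}\operatorname{Tr}\ln(1+|\mathbf H+z\mathbf B|^2)\big|_{z=0}=\operatorname{Tr}\big[(1+\mathbf H\mathbf H^*)^{-1}\mathbf B(1+\mathbf H^*\mathbf H)^{-1}\mathbf B^*\big]\in[0,\operatorname{Tr}|\mathbf B|^2]. \tag{8}$$
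Recall that a radial subharmonic function of $\zeta\in\mathbb C$ is nondecreasing and convex in $\ln|\zeta|$.

We interpolate between the channel and its deterministic equivalent by
$$f(t,s)=E\,\Psi(M+\sqrt t\,W,s),\qquad f(1,0)=\mathcal I(H),\quad f(0,1)=\Psi(H).$$
Write $\mathcal L\Psi=\sum_k\partial_{z_k}\partial_{\bar z_k}\Psi(M+\sum_lz_lA_l,s)|_{z=0}$. Inside an expectation, $r$, $d$ and $\mathcal L\Psi$ are evaluated at $(M+\sqrt tW,s)$.

**Lemma 1.** *We have $\partial_tf=E\mathcal L\Psi\ge0$ and $s\partial_sf=Er\ge0$. If $b\ge1$ and $t+s\le b$, then*
$$t\partial_tf+s\partial_sf\le Ed\le bD. \tag{9}$$
*The same bound, with the same $D$, holds for the channel $B_1(M+\sqrt aW)B_2$ if $B_1,B_2$ are contractions and $a\le1$.*

*Proof.* The first assertions follow from the heat equation, (6) and (8). The function $\zeta\mapsto E\Psi(\zeta M+\sqrt tW,s)$ is radial and subharmonic. Its derivative in $\ln|\zeta|^2$ at $\zeta=1$ is therefore nonnegative, and adding it to $t\partial_tf+s\partial_sf$ gives $Ed$.

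Deleting a row or column of $Z$ changes $\operatorname{tr}\varphi(ZZ^*)$ by at most one, and $\varphi(x)\le x$. With (3), this gives $Ed\le bD$. Contractions can only decrease singular values. ∎

### B. Balanced coordinates

Write $G=(\operatorname{Re}G)^{1/2}(I+K)(\operatorname{Re}G)^{1/2}$, where $K$ is skew-Hermitian and block off-diagonal. Then $G=T^*UT$, where
$$T=\operatorname{diag}(T_1,T_2)=(I-K^2)^{1/4}(\operatorname{Re}G)^{1/2},\qquad U=(I+K)(I-K^2)^{-1/2}.$$
The matrix $U$ is unitary, and $c=\operatorname{Re}U$ is block diagonal with $0<c\le I$.

For an $n\times m$ matrix put $\tilde Z=T_1ZT_2^*$, and let $\tilde{\mathcal R}$ be the map built from the $\tilde A_k$. Put $\Sigma=s\mathcal R(G)$ and $\alpha=I-TT^*$. Taking Hermitian parts in $U^*=TG^{-1}T^*$ gives
$$c=TT^*+\tilde\Sigma,\qquad \tilde\Sigma=T\Sigma T^*=s\tilde{\mathcal R}(c). \tag{10}$$
In particular $0\le\alpha\le I$.

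**Lemma 2.** *We have $s\sum_k\|\tilde A_k\|^2\le d$ and $\operatorname{tr}\alpha\le2d$. For every $n\times m$ matrix $\mathbf Z$ over the tracial algebra,*
$$\operatorname{Tr}\ln(1+|M+\mathbf Z|^2)\le\Psi(M,s)+2\operatorname{Re}\operatorname{Tr}(\tilde M^*\tilde{\mathbf Z})+\operatorname{Tr}|\tilde{\mathbf Z}|^2. \tag{11}$$

*Proof.* Use $2\le x/y+y/x$ in eigenbases of the two blocks of $c$. This gives
$$2s\sum_k\|\tilde A_k\|^2\le\operatorname{tr}(c^{-1}\tilde\Sigma)=\operatorname{tr}(I-c^{-1}TT^*).$$
Since $c\le I$, both this quantity and $\operatorname{tr}\alpha$ are at most $\operatorname{tr}(I-cTT^*)=2d$.

For (11), apply $\operatorname{Tr}\ln|\mathbf V|\le\frac12\operatorname{Tr}(|\mathbf V|^2-1)$ to
$$\mathbf V=T(I+\hat M+\hat{\mathbf Z})T^*=U^*-\tilde\Sigma+T\hat{\mathbf Z}T^*.$$
We have $-\ln|\det T|^2=\ln\det G^{-1}$. Since $0\le\tilde\Sigma\le c$ and $\operatorname{tr}(c\tilde\Sigma)=2r$,
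$$\|U^*-\tilde\Sigma\|^2=n+m-2\operatorname{tr}(c\tilde\Sigma)+\|\tilde\Sigma\|^2\le n+m-2r .$$
Expanding the square proves (11). ∎

## IV. Capacity bounds for the multipath channel

### A. Port decomposition

The next lemma is the main use of the rank-one structure.

**Lemma 3.** *For every $M$ and every $s>0$,*
$$s\mathcal L\Psi\ge r-16\,s\partial_sr .$$

*Proof.* Absorb $\sqrt s$ into the paths, so that we work at $s=1$. Write $\dot r=s\partial_sr$.

*Step 1: the network.* Put $x_k=v_k^*Xv_k$, $y_k=u_k^*Yu_k$ and $\phi_k=x_ky_k>0$, so that $r=\sum_k\phi_k$. Give path $k$ two *ports* $k^+$ and $k^-$, with vectors
$$e_{k^+}=\sqrt{x_k}\,(u_k,0),\qquad e_{k^-}=\sqrt{y_k}\,(0,v_k).$$
Add $n+m$ *noise ports*, whose vectors are the standard basis. Each $e_a$ is an eigenvector of $\chi$, with eigenvalue $\chi_a=\pm1$. We identify functions on the ports with diagonal matrices.

By (4), $\sum_ae_ae_a^*=\operatorname{Re}G^{-1}$. Hence the matrix $S_{ab}=e_a^*Ge_b$ satisfies
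$$S^*=\chi S\chi,\qquad S+S^*=2SS^*=2S^*S. \tag{12}$$
In particular $|S_{ab}|=|S_{ba}|$ and $\sum_b|S_{ab}|^2=S_{aa}$. For $a=k^\pm$ this sum is $\phi_a:=\phi_k$.

By (12), $\Theta=\chi(2S-I)$ is a Hermitian involution and $\Theta S^*=S^*\chi$. Let $\Pi_\pm=(I\pm\Theta)/2$. The vectors
$$p_k(a)=\overline{S_{k^+a}}/\sqrt{\phi_k},\qquad q_k(a)=\overline{S_{k^-a}}/\sqrt{\phi_k}$$
are then unit vectors in the ranges of $\Pi_+$ and $\Pi_-$, respectively.

For a complex function $h$ on the ports, define
$$\mathcal E(h)=\tfrac12\sum_{a,b}|S_{ab}|^2|h_a-h_b|^2 .$$
Since $[h,\Theta]=2\chi[h,S]$, we have $\|\Pi_+h\Pi_-\|^2+\|\Pi_-h\Pi_+\|^2=2\mathcal E(h)$. The two terms are equal because $h$ is normal. Thus
$$\|\Pi_+h\Pi_-\|^2=\mathcal E(h). \tag{13}$$
The definitions also give
$$\sum_k\phi_k\Big(\|(h-h_{k^+})p_k\|^2+\|(h-h_{k^-})q_k\|^2\Big)\le2\mathcal E(h). \tag{14}$$

From now on, all functions vanish on the noise ports. Let $\bar a$ be the other port of the same path, and put $j_k(h)=h_{k^+}-h_{k^-}$. Call $h$ *even* if $h_{\bar a}=h_a$, and *odd* if $h_{\bar a}=-h_a$. On the path ports define the real symmetric operator
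$$(\mathcal Kh)_a=\phi_ah_{\bar a}-\sum_b|S_{ab}|^2h_b,\qquad \langle h,\mathcal Kh\rangle=\mathcal E(h)-\sum_k\phi_k|j_k(h)|^2 .$$
Its form equals $\mathcal E$ on even functions. It is nonpositive on odd functions, because $\big|\sum_{a,b}|S_{ab}|^2\bar h_ah_b\big|\le\sum_a\phi_a|h_a|^2$.

*Step 2: second derivatives.* Let $\delta$ be $\partial_{z_k}$ or $s\partial_s$. Define
$$h_{l^+}=\delta(sx_l)/x_l,\qquad h_{l^-}=-\delta(sy_l)/y_l .$$
Then $\delta(G^{-1})=\delta\hat M+\sum_b\chi_bh_be_be_b^*$. For a path port $a$ we have $e_a^*(\delta G)e_a=-\phi_a(\chi_ah_{\bar a}+\delta s)$. Comparing this with $\delta G=-G\,\delta(G^{-1})G$ and using (12) gives
$$\chi_a(\mathcal Kh)_a=e_a^*G(\delta\hat M)Ge_a-\phi_a\,\delta s .$$

For $\delta=\partial_{z_k}$ we have $\delta\hat M=e_{k^+}e_{k^-}^*/\sqrt{\phi_k}$. Calling the solution $h^k$, we obtain $\mathcal Kh^k=F_k$ on the path ports, where $F_k(a)=\sqrt{\phi_k}\,p_k(a)\overline{q_k(a)}$. By (6),
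$$\partial_{z_k}\partial_{\bar z_k}\Psi=-\phi_k^{-1/2}e_{k^+}^*(\delta G)e_{k^-}=\phi_k-\langle F_k,h^k\rangle=\phi_k-\langle h^k,\mathcal Kh^k\rangle. \tag{15}$$

For $\delta=s\partial_s$ the solution $h^0$ is real. It satisfies $\mathcal Kh^0=-\chi\phi$ and $\dot r=\sum_k\phi_k(j_k(h^0)-1)$.

*Step 3: a function with unit jumps.* On real functions consider
$$\mathcal F(\lambda)=\mathcal E(\lambda)-\sum_k\phi_k(j_k(\lambda)-1)^2=\langle\lambda,\mathcal K\lambda\rangle+2\langle\chi\phi,\lambda\rangle-r .$$
It is stationary at $h^0$, with value $\dot r$. Add to $h^0$ the odd function $o$ that makes every jump equal to one. The result $\lambda=h^0+o$ satisfies
$$j_k(\lambda)=1\ \text{ for all }k,\qquad \mathcal E(\lambda)=\mathcal F(\lambda)=\dot r+\langle o,\mathcal Ko\rangle\le\dot r. \tag{16}$$

*Step 4: routing the sources $F_k$.* We construct numbers $\beta_k\ge0$ such that
$$|\langle F_k,h\rangle|\le\beta_k\sqrt{\mathcal E(h)}\ \text{ for all even }h,\qquad \sum_k\beta_k^2\le16\,\mathcal E(\lambda). \tag{17}$$
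Put $p_k'=(\lambda-\lambda_{k^+})p_k$, $q_k'=(\lambda-\lambda_{k^-})q_k$ and $V=\Pi_+\lambda\Pi_-$. Note that $\Pi_+q_k'=Vq_k$ and $\Pi_-p_k'=V^*p_k$. Since $\lambda$ commutes with $h$ and has unit jumps,
$$\begin{aligned}
\phi_k^{-1/2}\langle F_k,h\rangle&=\langle p_k,hq_k\rangle=\langle p_k,hq_k'\rangle-\langle p_k',hq_k\rangle\\
&=\langle p_k,h\Pi_-q_k'\rangle-\langle\Pi_+p_k',hq_k\rangle+\langle p_k,[h,V]q_k\rangle .
\end{aligned}$$
By (13), the first two terms have total modulus at most $(\|p_k'\|+\|q_k'\|)\sqrt{\mathcal E(h)}$. By (14),
$$\sum_k\phi_k(\|p_k'\|+\|q_k'\|)^2\le4\mathcal E(\lambda).$$

For the third term, introduce the two-step conductances $w_{ab}=\sum_l\phi_l|p_l(a)|^2|q_l(b)|^2$. Since $h$ is even, $h_a-h_b=(h_a-h_{l^+})+(h_{l^-}-h_b)$ for every $l$. Then (14) gives $\sum_{a,b}w_{ab}|h_a-h_b|^2\le4\mathcal E(h)$. By Cauchy–Schwarz,
$$\phi_k|\langle p_k,[h,V]q_k\rangle|^2\le4\omega_k\,\mathcal E(h),\qquad \omega_k=\sum_{w_{ab}>0}\frac{\phi_k|p_k(a)|^2|q_k(b)|^2}{w_{ab}}\,|V_{ab}|^2 .$$
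Summing over $k$ cancels the denominator, so $\sum_k\omega_k\le\|V\|^2=\mathcal E(\lambda)$ by (13). Therefore $\beta_k=\sqrt{\phi_k}(\|p_k'\|+\|q_k'\|)+2\sqrt{\omega_k}$ satisfies (17).

*Step 5: conclusion.* Split $h^k=h_e+h_o$ into its even and odd parts. Since $\mathcal Kh^k=F_k$,
$$\langle h^k,\mathcal Kh^k\rangle=2\operatorname{Re}\langle F_k,h_e\rangle-\mathcal E(h_e)+\langle h_o,\mathcal Kh_o\rangle\le\beta_k^2 .$$
Sum (15) over $k$ and apply (17) and (16). ∎

### B. Capacity bound for arbitrary scattering

Put $\bar r=s\partial_sf$. Taking expectations in Lemma 3 gives
$$\partial_sf\le\partial_tf+16\,\partial_s\bar r. \tag{18}$$
Set $t=\frac12$ and integrate over $0<s<\frac12$. There $\partial_tf\le2D$ and $0\le\bar r\le D$ by (9), so
$$f(\tfrac12,\tfrac12)-f(\tfrac12,0)\le17D .$$
Lemma 1 also gives $f(\frac12,\frac12)\ge f(0,\frac12)\ge\Psi(H)-D\ln2$. As $f$ is nondecreasing in both variables,
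$$f(t,s)\ge\Psi(H)-18D\qquad\text{whenever }t+s=1. \tag{19}$$
For the opposite direction, take $s=1$ and $\mathbf Z=W$ in Lemma 2 and average. The cross term vanishes, and $E\|\tilde W\|^2\le d\le D$. We have proved the main result.

**Theorem 2.** *Every multipath channel satisfies*
$$\Psi(H)-18D\le\mathcal I(H)\le\Psi(H)+d\le\Psi(H)+D,$$
*where $d$ is evaluated at $(M,1)$.*

The theorem can be restated as a bounded SNR gap, which also accounts for input optimization and continuous arrays. Let $C_\infty(\rho)=\sup_{\operatorname{tr}Q\le\rho}\Psi(HQ^{1/2})$.

**Corollary 1.** *The slope $\bar d(H)=E\operatorname{tr}\varphi(HH^*)$ satisfies $D/9\le\bar d(H)\le D$. There is a universal constant $\kappa$ such that, for every multipath channel and every $\rho>0$,*
$$C_\infty(\rho/\kappa)\le C(\rho)\le C_\infty(e\rho).$$

*Proof.* The bound $\bar d\le D$ is in Lemma 1. Put $Y_W=(I+WW^*)^{-1}$ and $X_W=(I+W^*W)^{-1}$. Differentiate $\mathcal I(\sqrt tW)$ at $t=1$, once directly and once by (8). This gives
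$$E\operatorname{tr}(Y_W\eta(X_W))=\bar d(W). \tag{20}$$
Given $0\le Y',X'\le I$, use in (3) their spectral projections above two independent uniform thresholds in $[0,1]$. Averaging over the thresholds gives
$$D(W)\le\operatorname{tr}(I-Y')+\operatorname{tr}(I-X')+\operatorname{tr}(Y'\eta(X')).$$
Substituting $Y_W,X_W$ and averaging shows that $D(W)\le3\bar d(W)$. Also $D(M)\le\frac32\bar d(\sqrt2M)$, because $\min\{1,x\}\le\frac32\varphi(2x)$.

The function $\operatorname{tr}\varphi$ is monotone and subadditive on positive matrices, and $2|M|^2+2|W|^2=|M+W|^2+|M-W|^2$. Hence $\bar d(W)$ and $\bar d(\sqrt2M)$ are at most $2\bar d(H)$. Intersecting the subspaces in (3) gives $D(H)\le D(M)+D(W)\le9\bar d(H)$.

Finally, $\mathcal I(\sqrt\rho H)$ and $\Psi(\sqrt\rho H)$ are convex in $\ln\rho$, with slopes $\bar d$ and $d$ at $\rho=1$. Theorem 2 therefore gives $\mathcal I(H)\le\Psi(\sqrt eH)$ and $\Psi(H)\le\mathcal I(\sqrt\kappa H)$, with $\ln\kappa=162$. Apply this to $HQ^{1/2}$ and take suprema. ∎

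### C. Capacity under diffuse scattering

Using the balanced coordinates at $(M,1)$, define the *diffuseness parameter* $\theta$ by
$$\theta^2=\frac1D\sum_{k,l}\big|\operatorname{tr}(\tilde A_k^*\tilde A_l)\big|^2 .$$
For $M=0$ the summand is $|u_k^*Yu_l|^2|v_k^*Xv_l|^2$. The parameter is small when the power of the balanced channel is spread over many more than $D$ independent modes. Throughout this subsection, $D$ may be replaced by any larger number.

A *rotation of the paths* is a family $B_i=\sum_k\xi_{ik}A_k$ with $(\xi_{ik})$ unitary. It leaves $\eta$ unchanged. Cauchy–Schwarz for the Gram matrix of the $\tilde A_k$ gives
$$\sum_{i\le J}\|\tilde B_i\|^2\le\theta\sqrt{JD}. \tag{21}$$

**Lemma 4.** *Let $0<\epsilon\le\frac12$. At every point $(M',s)$ there are a rotation of the paths and an integer $J\le2d/\epsilon$ such that*
$$-2\epsilon d-s\sum_{i\le J}\operatorname{tr}(YB_iXB_i^*)\le s\mathcal L\Psi-r\le2\epsilon d+s\sum_{i\le J}\|B_i\|^2 .$$

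*Proof.* Absorb $\sqrt s$ into the paths. In this proof only, use the balanced coordinates at $(M',s)$. The map $\tilde{\mathcal R}$ is self-adjoint for the Frobenius inner product. It is a sum of $2N$ rank-one maps whose trace norms add up to $2\sum_k\|\tilde A_k\|^2\le2d$. So at most $2d/\epsilon$ of its eigenvalues exceed $\epsilon$ in modulus.

For $B=\sum_k\xi_kA_k$, let $\delta G=\partial_zG(M'+zB)$ and $\delta U=T^{-*}(\delta G)T^{-1}$, and put $\tilde{\mathcal B}=T\mathcal BT^*$. Equations (4) and (6) give
$$\delta U=-U\big(\tilde{\mathcal B}+\tilde{\mathcal R}(\delta U)\big)U,\qquad \ell(B):=\partial_z\partial_{\bar z}\Psi=-\langle\tilde{\mathcal B},\delta U\rangle .$$
The matrix $\delta U$ depends linearly on $\xi$. It is orthogonal to the exceptional eigenvectors for all $\xi$ in a subspace of codimension $J\le2d/\epsilon$. On that subspace $\|\tilde{\mathcal R}(\delta U)\|\le\epsilon\|\delta U\|\le2\epsilon\|\tilde B\|$, and hence
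$$|\ell(B)-\operatorname{tr}(YBXB^*)|\le2\epsilon\|\tilde B\|^2 .$$
Choose an orthonormal basis whose first $J$ vectors span the orthogonal complement. Then $\mathcal L\Psi=\sum_i\ell(B_i)$ and $r=\sum_i\operatorname{tr}(YB_iXB_i^*)$. Use the last display and Lemma 2 for $i>J$. For $i\le J$, use $0\le\ell(B_i)\le\|B_i\|^2$ from (8). ∎

Assume now that $0<\theta\le1/16$, and put $\Lambda=\ln(1/\theta)$.

*1) Lower bound.* Let $t+s=1$. Apply Lemma 4 at $M'=M+\sqrt tW$ with $\epsilon=\sqrt\theta$, and write $\mu=s\sum_{i\le J}\operatorname{tr}(YB_iXB_i^*)$.

Multiply the free components along $B_1,\dots,B_J$ by $\zeta$. The resulting value of (7) is radial and subharmonic in $\zeta$. Its derivative in $\ln|\zeta|^2$ at $\zeta=1$ is $\mu$, by the stationarity used for (6). At $|\zeta|^2=\theta^{-1/2}$ it is therefore at least $\Psi(M',s)+\mu\Lambda/2$. Bounding the same value from above by (11) at $(M,1)$, and using (21), we get
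$$\tfrac12\mu\Lambda\le\Psi(H)-\Psi(M',s)+2\sqrt t\operatorname{Re}\operatorname{tr}(\tilde M^*\tilde W)+t\|\tilde W\|^2+s\sum_k\|\tilde A_k\|^2+\sqrt{2\theta dD/\epsilon},$$
where $d$ is evaluated at $(M',s)$. By (19), Lemma 2 and (9), the right side has expectation at most $18D+D+D$. Lemma 4 now gives
$$s(\partial_sf-\partial_tf)\le2\sqrt\theta D+40D/\Lambda\le42D/\Lambda .$$
Integration along $t=1-s$, from $s=\sigma$ to $s=1$, yields
$$\Psi(H)-f(1-\sigma,\sigma)\le42D\ln(1/\sigma)/\Lambda. \tag{22}$$

The remaining range of $s$ is controlled by (18). Let $\nu=1/16$, $\frac12\le t\le1$ and $s\le1$. By (18) and (9),
$$\partial_s(s^{-\nu}\bar r)\ge-\nu s^{-\nu}\partial_tf\ge-4\nu Ds^{-\nu},\qquad \bar r(t,1)\le2D .$$
Hence $\bar r(t,s)\le3Ds^\nu$, and $f(t,\sigma)-f(t,0)\le48D\sigma^\nu$. Choose $\sigma=\Lambda^{-16}$. With (22) and $f(1-\sigma,0)\le\mathcal I(H)$, we obtain
$$\Psi(H)-\mathcal I(H)\le720D\ln\Lambda/\Lambda. \tag{23}$$

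*2) Upper bound.* Put $\epsilon=\theta^{1/4}$. With $\Sigma,T,\alpha$ taken at $(M,1)$, define
$$P=\operatorname{diag}(P_1,P_2)=I+\epsilon\Sigma+\epsilon T^{-1}\alpha T^{-*},\qquad H'=P_1^{-1/2}(M+\sqrt{1-\epsilon}\,W)P_2^{-1/2}.$$
Then $P\ge I$ and $TPT^*\ge\epsilon I$. The determinant $\det(P+\hat Z)$ increases with each block of $P$. Together with (9), this gives
$$\mathcal I(H)\le f(1-\epsilon,0)+2\epsilon D\le\mathcal I(H')+\ln\det P+2\epsilon D. \tag{24}$$

Let $f'$ be the interpolation for $H'$. Since $P^{-1}\le T^*T/\epsilon$, its rotated paths satisfy $\|B_i'\|^2\le\epsilon^{-2}\|\tilde B_i\|^2$. Lemmas 1 and 4 and (21) give, on $t+s=1$,
$$s(\partial_tf'-\partial_sf')\le2\epsilon D+\epsilon^{-2}\theta D\sqrt{2/\epsilon}\le4\epsilon D .$$
Also $\mathcal I(H')\le f'(1-\epsilon,\epsilon)+2\epsilon D$ by Lemma 1. Hence
$$\mathcal I(H')\le\Psi(H')+2\epsilon D+4\epsilon D\ln(1/\epsilon). \tag{25}$$

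It remains to compare $\Psi(H')$ with $\Psi(H)$. Let $\mathbf H_\epsilon$ be the free model at $(M,1-\epsilon)$. With $I+\epsilon\Sigma$ in place of $I$, its equation (4) is solved by the original $G$. Thus
$$\operatorname{Tr}\ln|I+\epsilon\Sigma+\hat{\mathbf H}_\epsilon|=\Psi(H)+\epsilon r,$$
and $\mathbf G=[T(I+\epsilon\Sigma+\hat{\mathbf H}_\epsilon)T^*]^{-1}$ satisfies $(\mathrm{id}\otimes\tau)\mathbf G=U$. Adding the last term of $P$ increases the left side by
$$\operatorname{Tr}\ln|1+\epsilon\alpha^{1/2}\mathbf G\alpha^{1/2}|\le\epsilon\operatorname{tr}\alpha+\tfrac12\epsilon^2\operatorname{Tr}(\alpha\mathbf G\alpha\mathbf G^*).$$
Since $\mathbf G^*=\chi\mathbf G\chi$, the last trace equals $-\operatorname{tr}(\chi\alpha\,\delta U)$. Here $\delta U$ is the derivative of $(\mathrm{id}\otimes\tau)\mathbf G$ when a multiple of $\alpha\chi$ is added to $\mathbf G^{-1}$. By Theorem 1,
$$\delta U=-U\big(\alpha\chi+(1-\epsilon)\tilde{\mathcal R}(\delta U)\big)U .$$
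The map $\tilde{\mathcal R}$ is self-adjoint and positivity preserving, and $\tilde{\mathcal R}(c)\le c$ by (10). Its powers are therefore bounded, so its norm is at most one. Hence $\|\delta U\|\le\|\alpha\|/\epsilon$, and the increase is at most $\frac32\epsilon\operatorname{tr}\alpha\le3\epsilon D$. As $r\le D$,
$$\Psi(H')+\ln\det P\le\Psi(H)+4\epsilon D .$$
With (24) and (25), this gives $\mathcal I(H)-\Psi(H)\le(8+\Lambda)e^{-\Lambda/4}D$, which is smaller than the bound in (23). Combining the two directions gives the following.

**Theorem 3.** *Every multipath channel with $0<\theta\le1/16$ satisfies*
$$|\mathcal I(H)-\Psi(H)|\le720\,D\,\frac{\ln\ln(1/\theta)}{\ln(1/\theta)} .$$
*In particular, $\mathcal I-\Psi=o(D)$ along every sequence of channels with $\theta\to0$, however the SNR and the dimensions vary.*

## V. Examples

For $M=0$ we use the formula
$$\Psi(H)=\min_{X,Y>0}\Big\{\operatorname{tr}(X-I)+\operatorname{tr}(Y-I)+\operatorname{tr}(Y\eta(X))-\ln\det X-\ln\det Y\Big\}. \tag{26}$$
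Indeed, the expression is coercive, its critical-point equations are (4), and its value at the solution is (5) because $r=d$.

Suppose that $EHH^*\le\rho I$, $EH^*H\le\rho I$ and $E\|H\|^2=\rho k$. Then
$$\Psi(H)\ge k(\ln\rho-1). \tag{27}$$
To see this, put $w_{ij}=E|H_{ij}|^2/\rho$ in eigenbases of $Y$ and $X$, with eigenvalues $y_i$ and $x_j$. The row and column sums of $(w_{ij})$ are at most one, and $x-1-\ln x\ge0$. So the expression in (26) is at least $\sum w_{ij}[\rho y_ix_j-\ln(y_ix_j)-2]\ge k(\ln\rho-1)$.

### A. Uncorrelated antennas at each end

Let $M=0$, $n=m$ and $EHH^*=EH^*H=\rho I$. Then $X=Y=xI$ with $x^{-1}=1+\rho x$, so $\Psi$ is the classical formula for i.i.d. fading. Theorem 2 and (27) give
$$\mathcal I(H)\ge n(\ln\rho-19),$$
whatever the joint statistics of the two ends. With $n$ in place of $D$, we have $\theta^2\le\|\operatorname{Cov}(H)\|^2/(n\rho^2)$. When this tends to zero, the mutual information per antenna approaches the i.i.d. value uniformly in $\rho$.

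An error of order $D$ is unavoidable on both sides of Theorem 2. Let $\gamma$ be Euler's constant, and let $\rho\to\infty$, so that $\Psi-n\ln\rho\to-n$.

- For a diagonal channel with i.i.d. entries, $\mathcal I-\Psi\to(1-\gamma)n\approx0.42\,n$.
- For a cyclic bidiagonal channel with independent entries of variance $\rho/2$, the determinant is a sum of two independent products. Averaging over their relative phase gives $\mathcal I-\Psi\to(1-\gamma-\ln2)n+O(\sqrt n)\approx-0.27\,n$.

### B. Colored scattering

Let $P_w$ restrict a current to the centered interval of length $w$, and let $P_\Omega$ restrict its Fourier transform to $\Omega$. Fix finite unions of intervals $\Omega_t,\Omega_r$ of equal measure $|\Omega|$. Put
$$R_t=P_LP_{\Omega_t}P_{1/\Gamma}P_{\Omega_t}P_L,$$
and define $R_r$ likewise. The multi-bounce model of [1] satisfies
$$EHH^*=\operatorname{tr}(R_t)R_r,\qquad EH^*H=\operatorname{tr}(R_r)R_t. \tag{28}$$
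Let $\Delta=\min\{L,1/\Gamma\}$ and $N_0=|\Omega|\Delta$. The next result shows that the saturation law of [1] is attained and needs no product structure.

**Corollary 2.** *For fixed $\rho$ and $\Delta\to\infty$, all zero-mean multipath channels satisfying (28) obey*
$$N_0(\ln\rho-19)-o(N_0)\le C(\rho)\le N_0\ln(1+\rho)+o(N_0).$$

*Proof.* For $R=R_t$ or $R_r$ we have $0\le R\le I$, $\operatorname{tr}R\le N_0$ and $\operatorname{tr}R^2\ge\operatorname{tr}(P_\Delta P_\Omega P_\Delta)^4$. For each fixed $\epsilon\in(0,1)$, the operator $P_\Delta P_\Omega P_\Delta$ has $N_0+o(N_0)$ eigenvalues above $\epsilon$ [22]. It follows that $\operatorname{tr}R=N_0-o(N_0)$ and $\operatorname{tr}(R-R^2)=o(N_0)$. So $R$ also has $N_0+o(N_0)$ eigenvalues above $\epsilon$.

Take $Q=\rho R_t/N_0$, and pass to sufficiently large finite-dimensional subspaces. Then $HQ^{1/2}$ satisfies the hypotheses of (27) with $k=N_0-o(N_0)$. Removing the eigenvectors of $R_t$ with eigenvalue above $\frac12$ shows that $D\le N_0+o(N_0)$. Theorem 2 gives the lower bound.

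For any $Q$, Jensen's and Hadamard's inequalities give $\mathcal I\le\sum_i\ln(1+N_0Q_{ii}\lambda_i)$ in an eigenbasis of $R_t$ with eigenvalues $\lambda_i$. By concavity, the terms with $\lambda_i>\epsilon$ contribute at most $N_0\ln(1+\rho)+o(N_0)$. The others contribute at most $\epsilon\rho N_0$. Let $\epsilon\to0$. ∎

## VI. Discussion

### A. General Gaussian correlation

If the $A_k$ may have any rank, (2) describes every circularly symmetric Gaussian fading law.

**Theorem 4.** *Every zero-mean circularly symmetric Gaussian channel satisfies*
$$\tfrac12\Psi(H)\le\mathcal I(H)\le\Psi(H)+d\le2\Psi(H).$$
*The constant $\frac12$ is optimal. The lower bound of Theorem 2 fails, for any constant in place of 18, if paths of rank two are allowed.*

*Proof.* The upper bounds follow from Lemma 2 and $\varphi(x)\le\ln(1+x)$. Substitute $X_W,Y_W$ into (26) and average. By (20), $\Psi\le2\mathcal I-\bar d$.

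For optimality, let $A_k$ be exterior multiplication by the $k$th basis vector, from $\bigwedge^p\mathbb C^{2p+1}$ to $\bigwedge^{p+1}\mathbb C^{2p+1}$. This is the example of [23]. Here $n=m=\binom{2p+1}p$ and $\eta(I)=\eta^*(I)=(p+1)I$, so $\Psi(\sqrt\rho H)\sim n\ln\rho$. Almost surely $H$ has rank $\binom{2p}p$, and hence $\mathcal I/\Psi\to(p+1)/(2p+1)$ as $\rho\to\infty$. For $p=1$ the $A_k$ have rank two and $D\le3$, while $\Psi-\mathcal I\to\infty$. ∎

Theorems 2 and 4 are quantitative counterparts of two algebraic facts. The commutative and noncommutative ranks of a matrix space differ by at most a factor of two [24]. They coincide for spaces spanned by rank-one matrices, by Lovász's min–max formula [25].

### B. Limitations

The constants 18, 720 and $\kappa$ have not been optimized and are too large for numerical link design. The examples force only $0.27$ in place of 18. We do not know the best constant or the best rate in Theorem 3. The lower bounds use Gaussian path gains, and outage capacity is not treated.

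### C. Conclusion

One fixed-point equation in the second-order statistics determines the ergodic capacity of every Gaussian multipath channel, up to a universal SNR gap. For any input covariance, the error is bounded by a constant per degree of freedom, and this error per degree of freedom vanishes under diffuse scattering. Whether the capacity grows linearly with the array or saturates can thus be decided from (4) in any such environment, including one whose scatterers are resolved.
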